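# Hard diffractive scattering on a dense projectile

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the gap survival factor of hard single diffraction in the semi-classical model of the diffracted hadron, keeping all eikonal rescatterings and the exact colour algebra. At lowest order in the hard process I prove that factorization is restored when the projectile becomes dense. The densities which then appear are the *inclusive* densities of a reweighted field ensemble, times the probability that the hadron survives. For weak Gaussian fields I solve the problem at every opacity and find that the diffractive fraction is at most 4.1%.

## 1. Diffraction with a point-like probe

### 1.1 Kinematics

The diffractive data from HERA are described by parton densities with DGLAP evolution. The factorization theorem behind this description has been proved [2], and its Regge limit has recently been derived in effective field theory [3]. The same densities overshoot the Tevatron data. Kunszt [1] inferred a survival probability $S$ of 20–30% for $W$ production and about 10% for jets, and asked for a model in which $S$ can be estimated.

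I show below that a dense projectile changes the shape of the densities as well as their size, and I calculate the new shape. This section collects the known ingredients. The new results are Eqs. (14), (15), (20), (22) and (23).

A hadron $B$ loses a fraction $x_{\cal P}\ll1$ of its momentum and stays intact. Its momentum transfer $t$ is integrated over. A hard process of large mass $M$ absorbs a parton $b$ with momentum fraction $x=\beta x_{\cal P}$. I put $\bar\beta=1-\beta$ and write the densities, each at its lowest order in $\alpha_s$, as

$$
x_{\cal P}^2\frac{df_q}{dx_{\cal P}}=D_q(\beta,\mu),\qquad
x_{\cal P}^2\frac{df_g}{dx_{\cal P}}=D_g\,\delta(1-\beta). \tag{1}
$$

Here $q$ is one massless flavour and $0<\beta<1$ in $D_q$. Antiquarks are treated in the same way.

### 1.2 Parton densities in a colour field

In the semi-classical model [4] the hadron is a probability distribution $\nu$ of colour fields. A fast parton crossing it at transverse position $z$ is multiplied by a Wilson line $U(z)\in SU(N)$, taken in the representation of the parton. Inclusive cross-sections are averages of squared amplitudes. The amplitude for $B$ to stay intact is the average of the amplitude itself.

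I assume that $\nu$ is invariant under global colour rotations and under reflection. With the radius of $B$ as unit of length, $U=1$ for $|z|>1$. The first and second derivatives of $U$ are continuous and bounded by a constant $K$. The fields need not be weak or Gaussian.

Let a probe $a$ at $z$ turn into a compact hard system and a slow antiquark of transverse momentum $k$. If this happens before the crossing, the hard system is rotated like $a\otimes q$ at $z$, and the antiquark is rotated at its own position $z+\rho$. If it happens afterwards, only $a$ is rotated and the energy denominator has the opposite sign. After removal of the hard vertex and of the Wilson line of $a$, the leading-power amplitude is [4,5]

$$
O_q[U](z,k)=\frac{|k|}{\bar\beta}\int d^2\rho\;e^{-ik\cdot\rho}\,\psi(\rho)\left[U(z)U^\dagger(z+\rho)-1\right]. \tag{2}
$$

Here $\epsilon^2=\beta k^2/\bar\beta$, and $\psi=(i\epsilon/2\pi)K_1(\epsilon|\rho|)\,\rho/|\rho|$ has the Fourier transform $p/(p^2+\epsilon^2)$. A gluon needs no recoil parton, and its amplitude is $O_g[U](z)=iU\nabla U^\dagger$ [6]. With the norms

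$$
\|O_q\|^2=\frac1{8\pi^4}\int d^2z\int_{|k|<\mu}\!d^2k\;{\rm tr}\,O_q^\dagger\!\cdot O_q,\qquad
\|O_g\|^2=\frac1{2\pi^2\alpha_s}\int d^2z\;{\rm tr}\,O_g^\dagger\!\cdot O_g, \tag{3}
$$

the inclusive densities and those of diffractive deep inelastic scattering are

$$
D_b^{\rm incl}[\nu]=\int d\nu\,\|O_b\|^2,\qquad
D_b^{\rm DIS}=\Big\|\int d\nu\,O_b\Big\|^2 . \tag{4}
$$

In the inclusive case $x_{\cal P}$ is the total momentum fraction taken from the field.

One estimate will be used repeatedly. Suppose that the bracket in (2) is replaced by a function whose $L^2(d^2z)$ norm is at most $\eta\min(1,|\rho|^j)$, with $j=1$ or $2$. Since $\int d^2\rho\,|\rho|^j|\psi|\propto\epsilon^{-1-j}$ for $j=0,1,2$, Minkowski's inequality bounds the squared norm (3) by

$$
\frac{C\eta^2}{\beta^2}\int_0^{\beta\mu^2/\bar\beta}d\epsilon^2\,\min(1,\epsilon^{-2j}). \tag{5}
$$

The same argument works pointwise in $z$. For $j=1$ the result is at most $C\eta^2\Lambda_q$, where

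$$
\Lambda_q=\beta^{-2}\left[1+\ln(1+\beta\mu^2/\bar\beta)\right].
$$

For the gluon I set $\Lambda_g=1/\alpha_s$.

By colour invariance the average of $U(z)U^\dagger(z+\rho)$ is a multiple of the unit matrix. It equals $1+O(\rho^2)$, because ${\rm tr}\,U\nabla U^\dagger=0$. Hence (5) applies with $j=2$. At this order, therefore, $D_g^{\rm DIS}=0$ and $D_q^{\rm DIS}$ stays finite as $\mu\to\infty$. The diffractive gluon density of HERA needs a recoil gluon and appears one order later.

### 1.3 One-gluon form of the inclusive densities

The inclusive densities have a different shape. Let $\tilde u(q)$ be the Fourier transform of $U^\dagger-1$, and put

$$
\varphi(q)=\frac{q^2}{8\pi^4\alpha_s}\int d\nu\;{\rm tr}\,\tilde u^\dagger\tilde u .
$$

The unitary factor $U(z)$ can be removed from (2). Parseval's identity then gives

$$
D_g^{\rm incl}=\int d^2q\,\varphi(q)\equiv G,\qquad
D_q^{\rm incl}=\frac{\alpha_s}{4\pi^2}\int \frac{d^2q}{q^2}\,\varphi(q)\int_{|k|<\mu}d^2k\;T, \tag{6}
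$$

where

$$
T=\left|\frac{|k|(k-q)}{\Delta}-\frac k{|k|}\right|^2
=\frac{q^2}{\Delta}-\beta\bar\beta\,\frac{(2k\cdot q-q^2)^2}{\Delta^2},
\qquad \Delta=\beta k^2+\bar\beta(k-q)^2 .
$$

With $l=k-\bar\beta q$ one has $\Delta=l^2+\beta\bar\beta q^2$. The average over the direction of $l$ is the off-shell splitting kernel of Ref. [7],

$$
\overline T=q^2\,\frac{(\beta^2+\bar\beta^2)\,l^2+4\beta^2\bar\beta^2q^2}{(l^2+\beta\bar\beta q^2)^2}. \tag{7}
$$

Replacing the disc $|k|<\mu$ by $|l|<\mu$ and integrating, one finds

$$
\int_{|k|<\mu}d^2k\,T=\pi q^2\left[(\beta^2+\bar\beta^2)\ln\frac{\mu^2}{\beta\bar\beta q^2}+6\beta\bar\beta-1\right]+O(|q|^3/\mu).
$$

At fixed $\beta$ this error bound holds for all $q$. For $|q|\le\mu/2$ the two discs differ by an area $O(\mu|q|)$, on which $T\le q^2/l^2=O(q^2/\mu^2)$. For larger $q$ the integral and the explicit term are separately $O(|q|^3/\mu)$, since $T\le1/\beta\bar\beta$.

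The bound on the second derivatives of $U$ makes $\int d^2q\,|q|\varphi$ finite. Therefore

$$
D_q^{\rm incl}=\frac{\alpha_sG}{4\pi}\,F(\beta,\mu/\mu_0)+O(1/\mu), \tag{8}
$$

$$
F=(\beta^2+\bar\beta^2)\ln\frac{\mu^2}{\beta\bar\beta\mu_0^2}+6\beta\bar\beta-1,\qquad
\ln\mu_0^2=\frac1G\int d^2q\,\varphi\ln q^2 . \tag{9}
$$

This is the quark content of one gluon carrying the whole fraction $x_{\cal P}$. The ensemble enters only through the two numbers $G$ and $\mu_0$.

## 2. Hard diffraction in hadron-hadron collisions

With a hadronic projectile $A$, the usual prescription is to use $S\,D_b^{\rm DIS}$, where $S$ is the probability that the spectators have no inelastic interaction [8]. Multi-channel, enhanced-Pomeron and multiparton models [9] make this probability depend on the configuration of the hadrons. They still apply it to densities of the deep inelastic type.

Colour exchange with the spectators adds something else. Collins, Frankfurt and Strikman found a $\delta(1-\beta)$ gluon term in low-order graphs [10]. Kopeliovich and collaborators calculated diffractive gauge boson production for a projectile made of two or three valence partons [11]. The recent effective field theory of soft $pp$ diffraction finds nonperturbative functions different from those of $ep$ scattering, and does not treat a hard subprocess [12].

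A Pomeron consisting of one gluon and a soft colour rearrangement has long been used as a phenomenological picture [13]. I know of no earlier derivation of process-independent diffractive densities for a dense projectile.

### 2.1 Spectator interactions

I take $A$ to be a homogeneous layer of independent colour-singlet constituents, Poisson distributed with density $n$ per unit area. A constituent has at most $m$ unpolarized quarks, antiquarks and gluons, at positions $z+r_j$, in a normalized singlet state $c$. The average over its structure is denoted by $\mathbb E$. This distribution is arbitrary apart from two conditions:

- it is invariant under charge conjugation and reflection;
- with some probability $p>0$ the constituent is a $q\bar q$ pair of size at least $r_0>0$.

The limit of large $M$ is taken first, so that the spectators contribute negligibly to $x_{\cal P}$.

The field acts on a constituent by the unitary operator ${\cal U}_z[U]=\bigotimes_jU_j(z+r_j)$. Since $B$ stays intact, the amplitude and its conjugate are averaged over independent fields $U$ and $U'$, as in Ref. [14]. The sum over final states gives a factor $\langle{\cal U}_z[U']c,\,{\cal U}_z[U]c\rangle$ for each spectator constituent. The Poisson average of their product is $e^{-n\omega}$, with

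$$
\omega(U,U')=\int d^2z\,\mathbb E\left[1-\langle{\cal U}_z[U']c,{\cal U}_z[U]c\rangle\right]
=\frac12\int d^2z\,\mathbb E\,\big\|{\cal U}_z[U]c-{\cal U}_z[U']c\big\|^2 . \tag{10}
$$

The imaginary part cancels by charge conjugation. The probability that $B$ crosses the layer intact, with no hard process required, is thus

$$
S_0(n)=\int d\nu(U)\,d\nu(U')\,e^{-n\omega(U,U')}. \tag{11}
$$

Now select the constituent which contains the active parton $a$, and let $z$ be the position of $a$. The other constituents remain Poisson distributed. Apart from the hard vertex, the amplitude of the active constituent is

$$
\Psi_b[U]={\cal U}_z[U]c\otimes O_b[U].
$$

The squared hard vertex is the partonic cross-section times a positive matrix $H$ acting on the colours of $a$ and $b$. The matrix $H$ commutes with $SU(N)$, and ${\rm tr}\,H=N_aN_b$ is the product of the two colour dimensions. For $W$ production it is $N^2$ times the singlet projector. The hard final state is integrated over azimuth, and reflection invariance makes the two helicities of $b$ contribute equally.

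The cross-section then has the parton model form, with (1) replaced by the effective density

$$
D_b^{AB}=\int d\nu(U)\,d\nu(U')\,e^{-n\omega(U,U')}\,\big\langle\Psi_b[U'],H\Psi_b[U]\big\rangle . \tag{12}
$$

The scalar product includes the integrals in (3) and the average over the active constituent.

In general $D_b^{AB}$ depends on $H$, on the species of $a$ and on its momentum fraction, so factorization fails. The conventional answer $S_0D_b^{\rm DIS}$ follows if the active constituent is point-like and $e^{-n\omega}$ is replaced by its mean. The second step is wrong at large $n$, where the weight forces $U'$ to approach $U$.

### 2.2 Restoration of factorization

Define a reweighted ensemble of fields by

$$
d\nu_n(U)=\frac{d\nu(U)}{S_0}\int d\nu(U')\,e^{-n\omega(U,U')}. \tag{13}
$$

It contains no reference to the hard process. The main result is the following.

*For $b=q,g$, for every hard process, every active parton and every $n>0$,*

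$$
0\;\le\;D_b^{\rm incl}[\nu_n]-\frac{D_b^{AB}}{S_0}\;\le\;C\,\Lambda_b\left(\frac{\ln(1/S_0)}{n}\right)^{1/2}. \tag{14}
$$

*Moreover, for $n\ge1$,*

$$
\ln(1/S_0)\le C\,n^{1/3}, \tag{15}
$$

*so that the right side of (14) is at most $C\Lambda_b\,n^{-1/3}$. The constants depend only on $N$, $K$, $m$, $p$ and $r_0$.*

The proof has four steps. I write $\langle\cdots\rangle_n$ for the average with the normalized symmetric weight $d\nu\,d\nu'\,e^{-n\omega}/S_0$, whose marginal is $\nu_n$. The symbol $\|\cdot\|_2$ denotes the $L^2(d^2z)$ norm, with the trace norm $({\rm tr}\,A^\dagger A)^{1/2}$ on matrices.

**(i) Diagonal terms.** Since $c$ is a singlet, the reduced colour density matrix of $a$ is $1/N_a$. A product of one-parton unitary matrices does not change it. By Schur's lemma and the normalization of $H$, the partial trace ${\rm tr}_aH/N_a$ is the unit matrix on $b$. Hence

$$
\langle\Psi_b[U],H\Psi_b[U]\rangle=\|O_b[U]\|^2
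$$

for each field. Using the symmetry $U\leftrightarrow U'$ in (12), one obtains the exact identity

$$
\frac{D_b^{AB}}{S_0}=D_b^{\rm incl}[\nu_n]-\frac12\Big\langle\big\|H^{1/2}\big(\Psi_b[U]-\Psi_b[U']\big)\big\|^2\Big\rangle_n . \tag{16}
$$

This proves the left inequality in (14).

**(ii) The spectators resolve the field.** Put $V=U'^\dagger U$. For a $q\bar q$ pair of separation $r$, the overlap in (10) is ${\rm tr}[V(z)V^\dagger(z+r)]/N$. Its contribution to $\omega$ is $\|V-V(\cdot+r)\|_2^2/2N$.

Choose an integer $s>2/r_0$. If $|r|\ge r_0$ and $|z|\le1$, then $V(z+sr)=1$. Summing the $s$ successive differences gives

$$
\|U-U'\|_2=\|V-1\|_2\le s\,\|V-V(\cdot+r)\|_2 .
$$

Conversely, changing the Wilson lines one at a time shows that, for any constituent,

$$
\int d^2z\,\|{\cal U}_z[U]c-{\cal U}_z[U']c\|^2\le C\|U-U'\|_2^2. \tag{17}
$$

All contributions to $\omega$ are non-negative, so

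$$
\frac{p}{2Ns^2}\,\|U-U'\|_2^2\le\omega\le C\|U-U'\|_2^2 . \tag{18}
$$

Integration by parts gives $\|\nabla(U-U')\|_2^2\le\|U-U'\|_2\,\|\nabla^2(U-U')\|_2$. The last factor is bounded, and so is $\|U-U'\|_2$. It follows that

$$
\eta^2\equiv\|U-U'\|_2^2+\|\nabla(U-U')\|_2^2\le C\,\omega^{1/2}.
$$

**(iii) Continuity of the hard amplitude.** Write

$$
\Psi_b[U]-\Psi_b[U']=\big({\cal U}_z[U]c-{\cal U}_z[U']c\big)\otimes O_b[U]
+{\cal U}_z[U']c\otimes\big(O_b[U]-O_b[U']\big).
$$

The bracket in (2) is bounded by $C\min(1,|\rho|)$. By the pointwise form of (5), the $z$ integrand of $\|O_q\|^2$ is at most $C\Lambda_q$. That of $\|O_g\|^2$ is at most $C\Lambda_g$. With (17), the first term has squared norm at most $C\Lambda_b\eta^2$.

For the second term, the difference of the two brackets in (2) has $L^2$ norm at most $2\|U-U'\|_2$. It also equals

$$
\int_0^1d\tau\;\rho\cdot\left[U(z)\nabla U^\dagger(z+\tau\rho)-U'(z)\nabla U'^\dagger(z+\tau\rho)\right],
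$$

whose norm is at most $C|\rho|\eta$. Thus (5) with $j=1$ gives $\|O_q[U]-O_q[U']\|^2\le C\Lambda_q\eta^2$. The corresponding gluon bound follows directly from $O_g=iU\nabla U^\dagger$.

Since $0\le H\le N_aN_b$, the subtracted term in (16) is at most

$$
C\Lambda_b\langle\omega^{1/2}\rangle_n\le C\Lambda_b\langle\omega\rangle_n^{1/2}.
$$

**(iv) Concentration.** By (11), $\ln S_0$ is convex in $n$ and vanishes at $n=0$. Therefore

$$
\langle\omega\rangle_n=-\frac{d\ln S_0}{dn}\le\frac{\ln(1/S_0)}{n},
$$

which completes the proof of (14).

For (15) I use the entropy bound of Kolmogorov and Tikhomirov [15]. The functions on a square whose derivatives up to second order are bounded by a fixed constant can be divided into $L\le e^{C/\delta}$ classes of diameter at most $\delta\le1$ in the supremum norm. Apply this to the matrix elements of $U$. By the Cauchy–Schwarz inequality, two independent fields lie in the same class with probability at least $1/L$. In that case $\omega\le C\delta^2$ by (18). Hence

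$$
S_0\ge\exp\left(-Cn\delta^2-C/\delta\right),
$$

and the choice $\delta=n^{-1/3}$ gives (15). ∎

The absolute error in (14) is also a small relative error in two general situations.

First, suppose that the vacuum $U\equiv1$ is not in the support of $\nu$. The support is compact in the $C^1$ norm. The functional $\|O_b\|^2$ is continuous there, and by (6) it vanishes only for the vacuum. So $D_b^{\rm incl}[\nu_n]$ is bounded below, and at fixed $\beta$ and $\mu$ the relative error is $O(n^{-1/3})$.

Second, let the fields form a smoothly embedded compact family $U_\xi$ with $J$ parameters. Let their probability density $w(\xi)$ be continuous and vanish on the boundary. For nearby fields $\omega=\gamma_{ij}(\xi)\,\delta\xi^i\delta\xi^j+O(\delta\xi^3)$, and $\gamma$ is positive definite by (18). Laplace's method gives

$$
S_0\simeq\Big(\frac\pi n\Big)^{J/2}\int\frac{d^J\xi\;w^2}{\sqrt{\det\gamma}},\qquad
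d\nu_n\to{\rm const}\times\frac{w^2\,d^J\xi}{\sqrt{\det\gamma}} . \tag{19}
$$

The limiting densities are non-zero, and they belong to the *square* of the original weight. The power law for $S_0$ is the analogue of the superpenetration of positronium through matter [16].

In both situations Section 1.3 can be applied to $\nu_n$. For large $n$ and $\mu$,

$$
\boxed{\;D_g^{AB}\simeq S_0G_n,\qquad
D_q^{AB}\simeq S_0\,\frac{\alpha_sG_n}{4\pi}\left[(\beta^2+\bar\beta^2)\ln\frac{\mu^2}{\beta\bar\beta\mu_n^2}+6\beta\bar\beta-1\right]\;} \tag{20}
$$

where $G_n$ and $\mu_n$ are the values of $G$ and $\mu_0$ in the ensemble $\nu_n$.

Two numbers at each $x_{\cal P}$, namely $S_0G_n$ and $\mu_n$, thus fix the lowest-order densities for $W$, $Z$, jet, heavy quark and Higgs production. They depend on the spectators, but not on the hard process. The coefficient of $\ln\mu^2$ is the DGLAP kernel $(\alpha_s/2\pi)P_{qg}$ acting on $D_g^{AB}\delta(1-\beta)$, as it should be.

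The physical reason is that the spectators measure the field of $B$. The interference between different fields, which distinguishes $D^{\rm DIS}$ from $D^{\rm incl}$ in (4), is then lost.

### 2.3 Weak fields at any opacity

For weak fields the whole range from a transparent to an opaque projectile can be solved. Let $U=e^{i\lambda\chi}$. Here $\chi=\chi^at^a$ is a centred, colour-invariant Gaussian field with covariance $\Gamma$, twice continuously differentiable and supported in the unit disc. Take $\lambda\to0$ with $\bar n=n\lambda^2$ fixed. Then

$$
n\omega\to\tfrac12(\chi-\chi')\cdot\Omega(\chi-\chi'),\qquad
\chi\cdot\Omega\chi=\bar n\int d^2z\,\mathbb E\,\Big\|\sum_j\chi^a(z+r_j)T_j^a\,c\Big\|^2 , \tag{21}
$$

where $T_j^a$ are the colour generators of parton $j$. The operator $\Omega$ is proportional to the unit matrix in colour. It is bounded and strictly positive by the linearized form of (18).

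In this limit $\Psi_b/\lambda\to c\otimes O_b^{(1)}[\chi]$, where $O_b^{(1)}$ is the term linear in $\chi$. The limit can be taken inside (12) by dominated convergence, because (5) gives

$$
\|\Psi_b\|^2\le C\lambda^2\Lambda_b\left(\|\chi\|_2^2+\|\nabla\chi\|_2^2\right).
$$

The matrix $H$ now drops out for every $\bar n$, by the argument of step (i).

The fields $u,v=(\chi\pm\chi')/\sqrt2$ are independent, each with covariance $\Gamma$, and the spectator weight is $e^{-v\cdot\Omega v}$. Put $X=\Gamma^{1/2}\Omega\,\Gamma^{1/2}$. The weight leaves $u$ unchanged and changes the covariance of $v$ to $\Gamma^{1/2}(1+2X)^{-1}\Gamma^{1/2}$. The correlation between $\chi$ and $\chi'$ is half the difference of these two covariances. To leading order in $\lambda$, therefore,

$$
S_0=\det(1+2X)^{-1/2},\qquad
D_b^{AB}=S_0\,D_b^{\rm incl}[\Sigma],\qquad
\Sigma=\Gamma^{1/2}\frac{X}{1+2X}\,\Gamma^{1/2}. \tag{22}
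$$

Here $D_b^{\rm incl}[\Sigma]$ is the weak-field inclusive density for covariance $\Sigma$. Factorization and the one-gluon shape (9) thus hold at every opacity. For $\bar n\to\infty$ one has $\Sigma\to\Gamma/2$, which is the covariance of the squared Gaussian weight. The diffractive fraction of every hard process then approaches $S_0/2$.

Eq. (22) also gives a bound in terms of $S_0$ alone. Each eigenvalue $y$ of $X$ occurs at least $N^2-1$ times, so $(1+2y)^{-1}\ge S_0^{2/(N^2-1)}$. Consequently

$$
\Sigma\le\tfrac12\left(1-S_0^{2/(N^2-1)}\right)\Gamma
$$

as operators. The densities are positive linear functionals of the covariance. For $N=3$, and for all $b$, $\beta$ and $\mu$, this gives

$$
\frac{D_b^{AB}}{D_b^{\rm incl}}\le\frac{S_0}{2}\left(1-S_0^{1/4}\right)\le\frac{128}{3125}\approx4.1\% . \tag{23}
$$

The first inequality is an equality when $\Gamma$ has a single transverse mode. The second is an equality at $S_0=(4/5)^4$.

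### 2.4 The survival factor

The quantity extracted from $W$ production in Ref. [1] corresponds to the ratio $S=D_q^{AB}/D_q^{\rm DIS}$, folded with the partonic cross-section. For a dense projectile, (20) gives

$$
S(\beta,\mu)\simeq S_0\;\frac{\alpha_sG_n}{4\pi}\;\frac{F(\beta,\mu/\mu_n)}{D_q^{\rm DIS}(\beta)} . \tag{24}
$$

At this order the denominator has no logarithm of $\mu$, by Section 1.2. Hence $S/S_0$ depends on $\beta$ and grows like $\ln\mu^2$. No constant multiple of the deep inelastic densities can reproduce (20).

Nor is $S$ a probability. For weak fields at fixed opacity, $D_q^{AB}$ is of order $\lambda^2$ while $D_q^{\rm DIS}$ is of order $\lambda^4$. The factorized formula then *underestimates* the cross-section by an arbitrarily large factor. The quantity that obeys simple laws, such as (23), is the ratio to the inclusive cross-section.

These results are theorems about the semi-classical model with a Born-level hard process. They are not an all-orders factorization theorem of QCD. I have not included radiative corrections, the recoil-gluon contribution at $\beta<1$, or the non-commutativity of the colour charges of $B$. A proton-proton collision also receives large contributions from the periphery, where the projectile is neither dense nor homogeneous, so I make no fit to the Tevatron or LHC data. The closest experimental setting is hard diffraction with an intact proton that has crossed a heavy nucleus.
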